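\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Quot}{Quot}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
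\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Xcl}{\mathscr{X}^{\mathrm{cl}}(Q)}

\begin{document}

\title[Stability conditions and cluster varieties beyond surfaces]{Stability conditions, cluster varieties,\\ and Riemann-Hilbert problems beyond surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nondegenerate quiver with potential whose Jacobian algebra is finite-dimensional, we construct an equivariant local diffeomorphism from the space of stability conditions, minus a subset of real codimension at least two, to the cluster variety. Along the orbits of the $\bC$-action, this map solves the weak Riemann-Hilbert problem of Donaldson-Thomas theory near the origin. It also exhibits the stability manifold as the central fiber of a holomorphic family whose other fibers are generically \'etale over the cluster variety. The main step is a form of the Laurent phenomenon which holds at every point of the stability manifold.
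\end{abstract}

\maketitle

\section{Introduction}

A quiver with potential gives rise to a manifold of Bridgeland stability conditions and to a cluster variety. The work of Gaiotto, Moore, and Neitzke \cite{GMN1,GMN2} suggests that Donaldson-Thomas theory should provide a transcendental map from the first to the second, and Allegretti and Bridgeland \cite{AB} proposed that this is a general phenomenon. Allegretti constructed such a map for quivers of type~$A$ in \cite{A18} and for quivers of triangulated surfaces in \cite{A21}. In those cases a stability condition is a quadratic differential, a point of the cluster variety is a framed local system, and the map is the monodromy of a differential equation. For Dynkin quivers, Bridgeland and Ruddat \cite{BR} compare the two spaces using the finiteness of the cluster complex.

Neither method applies to a general quiver, and the introduction of \cite{A21} ends by asking whether the map can be built from Riemann-Hilbert problems when no description by moduli spaces is available. We show that it can, for every nondegenerate quiver with potential whose Jacobian algebra is finite-dimensional. By \cite{BDP}, this covers all nondegenerate potentials on quivers with a reddening sequence. Among these are the quivers of \cite{A21}, all acyclic quivers, and the quivers of Grassmannians, of double Bruhat cells, and of many moduli spaces of higher rank local systems; see the survey \cite{Keller}.

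Most of these quivers are wild. Their active rays may be dense in a sector, their Donaldson-Thomas invariants may grow exponentially, and there may be open sets of stability conditions whose hearts correspond to no cluster. Much of our work goes into relating such stability conditions to the cluster variety.

\subsection{Stability conditions and the cluster variety}

Throughout the paper, $(Q,W)$ is a nondegenerate quiver with potential over $\bC$ with finite-dimensional Jacobian algebra. We follow the notation of \cite{A21}. Thus $\cD=\cD(Q,W)$ is the associated 3-Calabi-Yau category, $\Gamma$ is its Grothendieck group, $\Stab_\Delta(\cD)$ is the distinguished component of its space of stability conditions, and $\Aut_\Delta(\cD)$ is the group of reachable autoequivalences. The quotient of $\Stab_\Delta(\cD)$ by spherical twists is denoted $\Sigma(Q,W)$. Each reachable heart $\cA$ determines a cell of $\Sigma(Q,W)$ and a torus $\bT_\cA$ in the cluster Poisson variety $\Xcl$, with characters $x^\gamma$ for $\gamma\in\Gamma$. The cluster modular group $\mathcal{G}_\Delta(\cD)$ acts on both spaces.

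\begin{theorem}
\label{thm:map}
There is an invariant open set $\Sigma^*(Q,W)\subset\Sigma(Q,W)$, whose complement has real codimension at least two, and a $\mathcal{G}_\Delta(\cD)$-equivariant local diffeomorphism
\[
F:\Sigma^*(Q,W)\rightarrow\Xcl
\]
with the following property. Let $\sigma$ lie in the interior of the cell of a reachable heart $\cA$, and let $Z$ be its central charge. For $|\Re z|\leq\frac12$ and $\Im z\gg0$, the point $F(z\cdot\sigma)$ is defined, lies in $\bT_\cA$, and depends holomorphically on $z$. As $\Im z\rightarrow\infty$, one has
\[
\exp\left(e^{-i\pi z}Z(\gamma)\right)\cdot x^\gamma(F(z\cdot\sigma))\rightarrow1\quad\text{for all $\gamma\in\Gamma$.}
\]
\end{theorem}

In particular, $\Sigma^*(Q,W)$ is dense and connected. The fact that $F$ is a local diffeomorphism is the analog of Hejhal's theorem on the monodromy of projective structures. The map depends on auxiliary choices of scale, much as the map of \cite{A21} depends on a choice of base projective structure. We do not claim that the two maps agree in the case of surfaces, or that $F$ is holomorphic in directions transverse to the $\bC$-orbits.

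\subsection{The twistor space}

Pulling back by $F$ gives the stability manifold a second complex structure, which turns out to be a deformation of the usual one.

\begin{theorem}
\label{thm:twistor}
There is a complex manifold $\cZ$ with a holomorphic submersion $t:\cZ\rightarrow\bC$ and commuting holomorphic actions of $\Aut_\Delta(\cD)$ and $\bC$, where the first group preserves $t$ and $z\in\bC$ multiplies $t$ by $e^{-i\pi z}$, such that the following hold.
\begin{enumerate}
\item The fiber $\cZ_0$ is $\Stab_\Delta(\cD)$ with its usual complex structure and group actions. Every fiber is $\Aut_\Delta(\cD)$-equivariantly diffeomorphic to $\cZ_0$.
\item There is an invariant, nowhere dense analytic subset $N\subset\cZ_1$ and an equivariant local biholomorphism $\Psi:\cZ_1\setminus N\rightarrow\Xcl$.
\item The fibers carry a holomorphic family of Poisson structures. On $\cZ_0$ it is given by the Euler form, and the map $\Psi$ is Poisson.
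\end{enumerate}
\end{theorem}

A family of this kind is predicted by Bridgeland's theory of Joyce structures \cite{Br24}. For Dynkin quivers, a construction is announced in \cite{BR} under the name of the cluster twistor space. Our $\cZ$ should be thought of as an invariant neighborhood of the central fiber. We do not identify $\cZ_1$ with the log cluster space of \cite{BR}.

\subsection{The Riemann-Hilbert problem}

Let $\sigma\in\Stab_\Delta(\cD)$ have central charge $Z$ and slicing $\cP$. For $a\leq b<a+1$, the Donaldson-Thomas invariants of the objects with phases in $(a,b]$ define a formal automorphism $\bS_\sigma(a,b)$ of the torus $\bT=\Hom(\Gamma,\bC^*)$, and we will show that it converges on an open set. As in \cite{Nagao,Br17}, we count objects without signs. For this reason we work with the untwisted torus, and the identity of $\bT$ plays the role of the distinguished constant term in \cite{A21}. Write $\mathbb{H}_\phi$ for the open half plane centered on $e^{i\pi\phi}$.

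\begin{theorem}
\label{thm:RH}
For every $\sigma\in\Stab_\Delta(\cD)$ and $\phi\in\bR/2\bZ$, there is a holomorphic $\bT$-valued function $\cX_{\sigma,\phi}(t)$, defined for small $t$ in each closed subsector of $\mathbb{H}_\phi$. On closed subsectors these functions satisfy
\begin{enumerate}
\item[(RH1)] $\cX_{\sigma,b}(t)=\bS_\sigma(a,b)(\cX_{\sigma,a}(t))$ for $a\leq b<a+1$ and small $t\in\mathbb{H}_a\cap\mathbb{H}_b$.
\item[(RH2)] $\exp(Z(\gamma)/t)\cdot x^\gamma(\cX_{\sigma,\phi}(t))\rightarrow1$ as $t\rightarrow0$.
\end{enumerate}
If $\cP(\phi)=0$ and the heart $\cP(\phi,\phi+1]$ is reachable, then $\cX_{\sigma,\phi}$ extends meromorphically to the universal cover of $\bC^*$, and \textup{(RH2)} holds in the whole of $\mathbb{H}_\phi$.
\end{theorem}

No genericity is required of $\sigma$. When every non-active ray is of the kind described in the last sentence, this solves the weak form of Bridgeland's Riemann-Hilbert problem \cite{Br19} considered in \cite{A21}. For other rays we assert nothing away from the origin. We also do not prove the condition (RH3) of polynomial growth at infinity; see Remark~\ref{rem:conformal}.

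\subsection{Laurent expansions}

The functions $\cX_{\sigma,\phi}$ take values in a torus attached to the heart $\cP(\phi,\phi+1]$. If this heart is not reachable, the torus is not a chart of the cluster variety. The following result connects the two. Let $C_\sigma\subset\Gamma\otimes\bR$ be the intersection, over all $\delta>0$, of the closed convex cones generated by the classes of semistable objects with phases in $[-\delta,\delta]$.

\begin{theorem}
\label{thm:laurent}
For every $\sigma\in\Stab_\Delta(\cD)$, each rational function on $\Xcl$ has a canonical expansion as a ratio of series $\sum_{\gamma\in\Gamma}c_\gamma x^\gamma$ whose coefficients grow at most exponentially and whose exponents tend to infinity only in the directions of $C_\sigma$. The expansion is a Poisson embedding of fields and depends only on the heart of $\sigma$. It is the restriction to $\bT_\cA$ when this heart $\cA$ is reachable, and it changes with $\sigma$ according to the wall-crossing formula.
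\end{theorem}

The series count framed objects, and they realize the framed BPS states of \cite{GMN3}; related categorical descriptions were proposed in \cite{CDMMS}. We show that the categories of framed objects remain under control throughout $\Stab_\Delta(\cD)$. The key observation (Proposition~\ref{prop:support}) is that their classes can be estimated from larger and from smaller phases, and that the two estimates together lose nothing.

The other ingredients have well known sources. Our Hall algebra arguments follow Joyce \cite{Joyce}, Kontsevich and Soibelman \cite{KS08}, and Nagao \cite{Nagao}. We give them in full because our hearts need not be noetherian. Convergence is propagated by a factorization argument, as in the theorem of Kontsevich and Soibelman \cite{KS22} that analytic stability data form an open and closed set. Finally, we solve the Riemann-Hilbert problem by the large mass iteration of \cite{GMN1}. Where \cite{A21} works in the conformal limit, we keep the mass parameter positive and let it depend on $\sigma$.

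\section{Stability conditions and the cluster variety}

In this section, we fix notation and prove a lemma on invariant functions. Background can be found in \cite{A21,Br07,BS}.

\subsection{The cluster Poisson variety}
\label{sec:cluster}

The category $\cD$ has a standard heart $\cA_0$, equivalent to the category of finite-dimensional modules over the Jacobian algebra $J$. Its simple objects $S_1,\dots,S_n$ form a basis of $\Gamma$. The Euler form $\langle-,-\rangle$ is skew-symmetric and defines a Poisson bracket $\{x^\alpha,x^\beta\}=\langle\alpha,\beta\rangle x^{\alpha+\beta}$. We often write an object in place of its class.

The \emph{tilt} of a finite length heart $\cA$ at a simple object $S$ is the heart $\cA'=\langle S[1],{}^\perp S\rangle$. A heart is \emph{reachable} if it is obtained from $\cA_0$ by tilts and their inverses. By \cite{KY} and \cite[Corollary~6.6]{DWZ}, a reachable heart is the module category of a finite-dimensional algebra, and its simple objects have no self-extensions. We write $G=\Aut_\Delta(\cD)$ for the group of $\bC$-linear autoequivalences preserving the set of reachable hearts, and $G'$ for the group generated by $G$ and the shift.

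Attach a copy $\bT_\cA$ of $\bT$ to each reachable heart. For a tilt at $S$, define $\mu:\bT_\cA\dashrightarrow\bT_{\cA'}$ by
\begin{equation}
\label{eqn:mutation}
\mu^*x^\gamma=x^\gamma(1+x^S)^{\langle\gamma,S\rangle}.
\end{equation}
In the coordinates given by the simple objects of the two hearts, this is the cluster mutation of \cite{FG}. A composition of such maps and their inverses depends only on the first and last heart, a standard fact which will be reproved in Section~\ref{sec:functions}. The scheme $\Xcl$ is obtained by gluing any two of the tori along the largest open sets on which this birational map is an isomorphism \cite[Proposition~2.4]{GHK}.

An element $\Phi\in G$ acts on $\Xcl$ by the maps $\bT_\cA\rightarrow\bT_{\Phi\cA}$ induced by its action on $\Gamma$. Spherical twists act trivially. Indeed, if $\cA'$ is the tilt of $\cA$ at $S$, then $\cA$ is the tilt of $\Tw_S\cA'$ at $S[-1]$ by \cite[Proposition~7.1]{BS}, and the composition of the two maps \eqref{eqn:mutation} pulls $x^\gamma$ back to $x^{\gamma+\langle\gamma,S\rangle S}=x^{\Tw_S\gamma}$.

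\subsection{Stability conditions}

We abbreviate $\Stab=\Stab_\Delta(\cD)$ and put $V=\Hom(\Gamma,\bC)$. All stability conditions have the support property. A point $\sigma\in\Stab$ has a central charge $Z_\sigma\in V$ and a slicing $\cP_\sigma$, and we write $\cA_\sigma(\phi)=\cP_\sigma(\phi,\phi+1]$. The action of $z\in\bC$ is given by
\[
Z_{z\cdot\sigma}=e^{-i\pi z}Z_\sigma,\qquad\cA_{z\cdot\sigma}(\phi)=\cA_\sigma(\phi+\Re z).
\]
For $R>0$, we write $R\sigma$ for the stability condition with slicing $\cP_\sigma$ and central charge $RZ_\sigma$. Our basepoint $\sigma_0$ has heart $\cA_0$ and sends every $S_j$ to $\sqrt{-1}$.

Let $\phi^\pm_\sigma(E)$ be the extreme phases of a nonzero object and $m_\sigma(E)$ its mass. The formula
\[
d(\sigma,\tau)=\sup_{E\neq0}\left\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \left|\log\frac{m_\sigma(E)}{m_\tau(E)}\right|\right\}
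\]
defines a finite metric on $\Stab$ which induces its topology and is invariant under $G'$ and $\bC$ \cite[Section~8]{Br07}. Since $\Stab$ is connected, a property holds everywhere if it holds at $\sigma_0$ and passes from $\sigma$ to $\tau$ whenever $d(\sigma,\tau)<1/8$. We will use this principle three times.

By the support property, the supremum $\|u\|_\sigma$ of $|u(E)|/|Z_\sigma(E)|$ over semistable objects $E$ is a norm on $V$. It satisfies $\|u\|_\tau\leq e^{d(\sigma,\tau)}\|u\|_\sigma$. The dual norm on $\Gamma\otimes\bR$ satisfies $\|E\|_\sigma\leq|Z_\sigma(E)|$ for $E$ semistable.

\subsection{Windows}

From now on, a \emph{heart} means the heart of some point of $\Stab$. Let $\cU_\cA$ be the extension closure of the categories $\cA[k]$ with $k\geq0$, and let $\cU_\cA^\perp\subset\cD$ be its right orthogonal. We write $\cA\leq\cB$ if $\cU_\cB\subset\cU_\cA$.

\begin{definition}
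A \emph{window} is a triple $w=(\sigma,a,b)$ with $\sigma\in\Stab$ and $a\leq b<a+1$. A heart $\cA$ \emph{lies in} $w$ if $\cA_\sigma(a)\leq\cA\leq\cA_\sigma(b)$.
\end{definition}

If $d(\sigma,\tau)<\varepsilon<1/2$, then $\cA_\tau(\phi)$ lies in $(\sigma,\phi-\varepsilon,\phi+\varepsilon)$. Hence any two hearts are joined by a chain in which neighbors are comparable and lie in a common window. A reachable heart and its tilt at a simple object also lie in a common window. If $\cA\leq\cB$ lie in $w$, then $\cB\leq\cA[1]$, and we put
\[
\cD(\cA,\cB)=\cU_\cA\cap\cU_\cB^\perp=\cA\cap\cB[-1]\subset\cP_\sigma(a,b].
\]

Let $C_\sigma[a,b]\subset\Gamma\otimes\bR$ be the closed convex cone generated by the semistable objects with phases in $[a,b]$. The cone of the window $w$ is
\[
C_w=\bigcap_{\delta>0}C_\sigma[a-\delta,b+\delta].
\]
By the support property, $\Re(e^{-i\pi\psi}Z_\sigma)$ is positive on $C_w\setminus\{0\}$ whenever $[a,b]\subset(\psi-\frac12,\psi+\frac12)$. In particular, $C_w$ is strictly convex.

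\subsection{Scale functions}

A \emph{scale function} is a smooth $G'$-invariant function $\rho:\Stab\rightarrow\bR_{>0}$ such that $\rho(z\cdot\sigma)=e^{-\pi\Im z}\rho(\sigma)$ for all $z\in\bC$.

\begin{lemma}
\label{lem:scale}
Let $\Omega\subset\Stab$ be an open set which meets every $\bC$-orbit and is mapped into itself by $G'$ and by every $z$ with $\Im z\geq0$. Then there is a scale function $\rho$ such that $\rho(\sigma)\sigma\in\Omega$ for all $\sigma$.
\end{lemma}

\begin{proof}
Since $d(z\cdot\sigma,\sigma)=\max(|\Re z|,\pi|\Im z|)$, the quotient $P=\Stab/\bC$ is a manifold with an induced metric. Let $H$ be the group of transformations of $\Stab$ induced by $G'$, taken modulo $[2]$. It acts on $P$ by isometries. We claim that the action is properly discontinuous.

If not, there are $\sigma\in\Stab$, elements $\Phi_k\in G'$ with distinct images in $H$, and numbers $z_k$ with $0\leq\Re z_k\leq2$ such that $z_k\cdot\Phi_k\sigma\rightarrow\sigma$. The norms $e^{-\pi\Im z_k}\|\Phi_k^{-1}(-)\|_\sigma$ then converge to $\|-\|_\sigma$. As $\Phi_k$ preserves volume on $V$, it follows that $\Im z_k\rightarrow0$ and that the $\Phi_k$ induce only finitely many automorphisms of $\Gamma$. Passing to a subsequence, we can assume that they induce the same one and that $z_k$ converges. The sequence $\Phi_k\sigma$ then converges and has constant central charge, so it is eventually constant. Since $\Stab\rightarrow V$ is a local homeomorphism and $\Stab$ is connected, the transformations $\Phi_k$ are eventually equal. This contradiction proves the claim.

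Near $p\in P$, choose a smooth section $s$ of $\Stab\rightarrow P$ with values in $\Omega$, and put $\rho_p(z\cdot s(p'))=e^{-\pi\Im z}$. This function has the required homogeneity and satisfies $\rho_p(\sigma)\sigma\in\Omega$. Both conditions are preserved by convex combinations. We can therefore average over the finite stabilizer of $p$, translate by $H$, and glue using an $H$-invariant partition of unity on $P$.
\end{proof}

\section{Framed objects}

In this section, we attach a class of stable framed objects to every heart and prove that it has good finiteness properties.

\subsection{Families of objects}
\label{sec:families}

Let $\widetilde Q$ be obtained from $Q$ by adding, for each vertex $i$, a new vertex joined to $i$ by one arrow. Put $\widetilde\cD=\cD(\widetilde Q,W)$. The standard heart of $\widetilde\cD$ has simple objects $S_i$ and $M_i$, and $\cD$ is the triangulated subcategory generated by the $S_i$. We orient the new arrows so that $\Ext^1(M_i,S_i)=\bC$ and $\Ext^1(S_i,M_i)=0$. Then $\langle S_j,M_i\rangle=\delta_{ij}$ and $\langle M_i,M_j\rangle=0$. Thus
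\[
\Lambda=K(\widetilde\cD)=\Gamma\oplus\Gamma^\vee
\]
has a nondegenerate Euler form, and the action of $G'$ on $\Gamma$ extends to an action on $\Lambda$ preserving this form.

We say that an object of $\widetilde\cD$ has \emph{size} at most $s$ if its cohomology for the standard heart has total length at most $s$ and lies in degrees $[-s,s]$. A class of objects is \emph{bounded} if their sizes are bounded. For objects of $\cD$, this means that the masses and extreme phases are bounded with respect to $\sigma_0$, or equivalently with respect to any given $\sigma\in\Stab$.

The category $\widetilde\cD$ is the homotopy category of twisted complexes over a minimal $A_\infty$-category whose objects are the simple objects and whose products are read off from $W$; see \cite[Section~8.1]{KS08} and the appendix to \cite{KY}. This description makes sense over any field and gives an idempotent complete category. The objects of size at most $s$ are those represented by twisted complexes with at most $s$ terms and shifts in $[-s,s]$. These twisted complexes form a scheme of finite type, on which morphism complexes, compositions, and cones are given by polynomials involving finitely many coefficients of $W$. We call a class of objects \emph{constructible} if it meets each of these schemes in a constructible set.

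Consider a condition which refers only to objects of bounded size, to morphisms and exact triangles between them, and to finitely many constructible classes. It is a first order condition on the ground field, so by Chevalley's theorem it defines a constructible class. Moreover, a true statement of this kind \emph{spreads out}: it is defined over a finitely generated subring of $\bC$ and, after a localization, holds at every geometric point of this ring.

\begin{lemma}
\label{lem:constructible}
For every $\sigma\in\Stab$ and every interval $I$, the class $\cP_\sigma(I)$ is constructible.
\end{lemma}

\begin{proof}
By the support property, the Harder-Narasimhan filtrations of objects of bounded size have bounded length, and their factors have finitely many possible classes and phases. For a given $\sigma$, it therefore suffices to treat the classes $\cP_\sigma(\phi)$. The statement is clear for $\sigma_0$. Suppose it holds for $\sigma$ and that $d(\sigma,\tau)<\varepsilon=1/8$. A nonzero object $E$ lies in $\cP_\tau(\phi)$ if and only if $E\in\cP_\sigma(\phi-\varepsilon,\phi+\varepsilon)$, the number $Z_\tau(E)$ has phase $\phi$, and there is no triangle $E'\rightarrow E\rightarrow E''$ with
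\[
E',E''\in\cP_\sigma(\phi-3\varepsilon,\phi+3\varepsilon),\qquad\Im(e^{-i\pi\phi}Z_\tau(E'))>0.
\]
Indeed, such a triangle is a destabilizing sequence in $\cA_\tau(\phi-\frac12)$. Conversely, if $E$ satisfies the first two conditions and is not $\tau$-semistable, its first Harder-Narasimhan factor provides such a triangle. The masses of $E'$ and $E''$ are bounded in terms of $|Z_\sigma(E)|$, so the condition is constructible.
\end{proof}

\subsection{Stable framed objects}

The next lemma relies on the finite-dimensionality of $J$.

\begin{lemma}
\label{lem:truncate}
For every heart $\cA$ and every $X\in\widetilde\cD$, there are triangles $T\rightarrow X\rightarrow X'$ and $X''\rightarrow X\rightarrow T'$ with
\[
T\in\cU_\cA,\quad\Hom(\cU_\cA,X')=0,\qquad T'\in\cU_\cA^\perp,\quad\Hom(X'',\cU_\cA^\perp)=0.
\]
If $X$ ranges over a bounded class, then so do $T$ and $T'$.
\end{lemma}

\begin{proof}
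We construct the first triangle; the second is dual. We begin with $\cA=\cA_0[-k]$, so that $\cU_\cA=\cD^{\leq k}$. For $k\ll0$ we can take $T=0$. By induction on $k$ and the octahedral axiom, we can assume that $\Hom(\cD^{\leq k-1},X)=0$. The functor $E\mapsto\Hom(E[-k],X)$ on $\cA_0$ is then left exact, so it is represented by the finite-dimensional module $E_0=\Hom(J[-k],X)$. Let $X'$ be the cone of the universal map $E_0[-k]\rightarrow X$. For $E\in\cA_0$, the induced map
\[
\Hom(E,E_0[j])\rightarrow\Hom(E[-k],X[j])
\]
is bijective for $j\leq0$. It is injective for $j=1$: if an extension $E_0\rightarrow E_1\rightarrow E$ is in the kernel, then the universal map extends to $E_1[-k]$, and representability gives a splitting. The long exact sequence now shows that $\Hom(\cD^{\leq k},X')=0$.

For general $\cA$, choose $k$ with $\cU_\cA\subset\cD^{\leq k}$, and replace the object $T\in\cD^{\leq k}$ just constructed by its truncation in $\cU_\cA$. Each step preserves boundedness, and the number of steps is bounded in terms of the size of $X$.
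\end{proof}

Fix a vertex $i$. An object $X\in\widetilde\cD$ is \emph{framed} (of type $i$) if $M_i$ occurs once as a composition factor of $H^0(X)$ and all other composition factors of $H^*(X)$ lie in $\cA_0$.

\begin{definition}
Let $\cA\leq\cB$ lie in a window. A framed object $X$ is \emph{$(\cA,\cB)$-semistable} if
\[
\Hom(\cU_\cB,X)=0=\Hom(X,\cU_\cA^\perp).
\]
It is \emph{$\cA$-stable} if it is $(\cA,\cA)$-semistable. We write $\St_i(\cA)$ for the class of $\cA$-stable objects.
\end{definition}

Both $\cA$-stable and $\cB$-stable objects are $(\cA,\cB)$-semistable. The objects of $\cD$ satisfying the same two vanishing conditions are exactly those of $\cD(\cA,\cB)$.

\begin{lemma}
\label{lem:framed}
Let $\cA\leq\cB$ lie in a window.
\begin{enumerate}
\item The class of $(\cA,\cB)$-semistable objects is constructible.
\item Every $(\cA,\cB)$-semistable $X$ fits into triangles $T\rightarrow X\rightarrow X_\cA$ and $X_\cB\rightarrow X\rightarrow T'$ with $T,T'\in\cD(\cA,\cB)$, $X_\cA\in\St_i(\cA)$, and $X_\cB\in\St_i(\cB)$.
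\item If each of $X$ and $Y$ is $(\cA,\cB)$-semistable or lies in $\cD(\cA,\cB)$, then $\Hom(X,Y[-j])=0$ for $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:truncate}, for $X$ of bounded size it suffices to test the vanishing conditions on objects of bounded size. Now apply Lemma~\ref{lem:constructible}.

(2) Let $T\rightarrow X\rightarrow X_\cA$ be the first triangle of Lemma~\ref{lem:truncate} for $\cA$. Neither $X$ nor $T[1]$ has a nonzero map to $\cU_\cA^\perp$, so $X_\cA$ is $\cA$-stable. For $E\in\cU_\cB\subset\cU_\cA$ we have $\Hom(E,T)=\Hom(E,X)=0$, so $T\in\cD(\cA,\cB)$. The other triangle is obtained dually.

(3) Let $f:X\rightarrow Y[-j]$. Using the standard truncations, the composition
\[
\tau_{\leq0}X\rightarrow X\rightarrow Y[-j]\rightarrow(\tau_{\geq0}Y)[-j]
\]
vanishes, and the outer maps have cones in $\cD$. Hence $f$ is zero in $\widetilde\cD/\cD$, which means that it factors through an object $E\in\cD$. Since $\Hom(X,\cU_\cA^\perp)=0$, we can take $E\in\cU_\cA$. But then $E[j]\in\cU_\cB$, and so $\Hom(E,Y[-j])=0$.
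\end{proof}

\subsection{Classes of stable objects}

Let $C\subset\Gamma\otimes\bR$ be a closed, strictly convex cone. We say that $L\subset\Gamma$ is \emph{asymptotic to} $C$ if every limit of vectors $\gamma/\|\gamma\|$, with $\gamma\in L$ tending to infinity, lies in $C$. For $C=0$, this says that $L$ is finite. In general, it says that every convex conic neighborhood of $C\setminus\{0\}$ contains all but finitely many points of $L$. It follows that the sum of two such sets is again asymptotic to $C$, and that a linear form which is positive on $C\setminus\{0\}$ has finite sublevel sets in $L$.

\begin{proposition}
\label{prop:support}
The only $\cA_0$-stable object of type $i$ is $M_i$. If $\cA$ lies in a window $w$, then the objects of $\St_i(\cA)$ with a given class in $\Lambda$ form a bounded class, and the set
\[
L_\cA=\{[X]-[M_i]:X\in\St_i(\cA)\}\subset\Gamma
\]
is asymptotic to $C_w$.
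\end{proposition}

\begin{proof}
Let $X$ be $\cA_0$-stable. If its lowest cohomology were in negative degree, it would receive a nonzero map from $\cU_{\cA_0}$. Dually, it has no cohomology in positive degrees. Thus $X$ lies in the standard heart, and its socle is $M_i$. Since $\Ext^1(\cA_0,M_i)=0$, we get $X\cong M_i$.

Next we show that $\St_i(\cA_0[k])$ is bounded for each $k\in\bZ$. If $X$ is $\cA_0[k+1]$-stable, Lemma~\ref{lem:framed} gives a triangle $T\rightarrow X\rightarrow X'$ with $T\in\cA_0[k]$ and $X'\in\St_i(\cA_0[k])$. As $\Hom(X,S_j[k])=0$, the space $\Hom(T,S_j[k])$ embeds in $\Hom(X',S_j[k+1])$. Hence the top of the $J$-module $T[-k]$, and therefore its length, is bounded in terms of $X'$. This proves the claim for $k\geq0$ by induction. For $k\leq0$, we use the other triangle and bound the socle.

Call $\sigma$ \emph{good} if the proposition holds for all windows of the form $(\sigma,\phi,\phi)$. We have just shown that $\sigma_0$ is good. If $\sigma$ is good, then the proposition holds for every window $(\sigma,a,b)$. Indeed, by Lemma~\ref{lem:framed} an $\cA$-stable object is an extension of an $\cA_\sigma(a)$-stable object by an object of $\cP_\sigma(a,b]$, and a given class has only finitely many decompositions of this kind.

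It remains to show that $\tau$ is good if $\sigma$ is good and $d(\sigma,\tau)<\varepsilon=1/8$. Let $\cA=\cA_\tau(\phi)$ and $\cA_\pm=\cA_\sigma(\phi\pm\varepsilon)$. An $\cA$-stable object is semistable for both $(\cA_-,\cA)$ and $(\cA,\cA_+)$. Applying the first triangle of Lemma~\ref{lem:framed} to the former pair and the second triangle to the latter, we find
\[
L_\cA\subset L_{\cA_-}+C_\tau[\phi-2\varepsilon,\phi],\qquad L_\cA\subset L_{\cA_+}+C_\tau[\phi,\phi+2\varepsilon].
\]
A $\sigma$-semistable object whose phase is sufficiently close to $\phi+\varepsilon$ lies in $\cP_\tau(\phi,\phi+2\varepsilon)$. Hence $L_{\cA_+}$ is asymptotic to $C_\tau[\phi,\phi+2\varepsilon]$, and similarly $L_{\cA_-}$ is asymptotic to $C_\tau[\phi-2\varepsilon,\phi]$. Thus $L_\cA$ is asymptotic to the intersection of these two cones.

The form $\Im(e^{-i\pi\phi}Z_\tau)$ vanishes on this intersection. For any small $\delta>0$, a vector in the intersection is the sum of a vector in $C_\tau[\phi,\phi+\delta]$ and a vector in $C_\tau[\phi+\delta,\phi+2\varepsilon]$. Our form is nonnegative on the first of these cones and, by the support property, positive on nonzero vectors of the second. The second vector is therefore zero. Hence the intersection lies in the cone of the window $(\tau,\phi,\phi)$. The boundedness statement for $\cA$ is already known, since $\cA$ lies in $(\sigma,\phi-\varepsilon,\phi+\varepsilon)$.
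\end{proof}

\section{Wall-crossing}

We now count the objects introduced above, prove that the resulting series converge, and deduce Theorem~\ref{thm:laurent}.

\subsection{The wall-crossing formula}

Let $C$ be a closed, strictly convex cone. A series $u=\sum u_\gamma x^\gamma$, with $\gamma$ running over the nonzero points of $C\cap\Gamma$ and $u_\gamma\in\Hom(\Lambda,\bC)$, defines a formal automorphism
\[
\Theta_u(x^\lambda)=x^\lambda\exp u(\lambda),\qquad\lambda\in\Lambda.
\]
Fixing a norm on $\Lambda\otimes\bR$, we say that $\Theta_u$ has \emph{growth} at most $c$ if $\|u_\gamma\|\leq e^{c\|\gamma\|}$ for all $\gamma$. If $h$ is a series with scalar coefficients and the same exponents, then $\exp\{h,-\}$ is of the form $\Theta_u$. It determines $h$, because the Euler form on $\Lambda$ is nondegenerate.

\begin{theorem}
\label{thm:wallcrossing}
There are unique series $h(\cA,\cB)$, for hearts $\cA\leq\cB$ lying in a window, such that the automorphisms $\Theta(\cA,\cB)=\exp\{h(\cA,\cB),-\}$ satisfy the following conditions.
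\begin{enumerate}
\item[(W1)] The exponents of $h(\cA,\cB)$ are classes of nonzero objects of $\cD(\cA,\cB)$.
\item[(W2)] If $\cA\leq\cB\leq\cC$ lie in a window, then $\Theta(\cA,\cC)=\Theta(\cB,\cC)\,\Theta(\cA,\cB)$.
\item[(W3)] Suppose $\cA$ is a shift of a reachable heart and $\cD(\cA,\cB)$ is a Serre subcategory of $\cA$. Let $E_j$ be the simple objects of this subcategory and $P_j$ their projective covers in it. Then
\[
\Theta(\cA,\cB)\,x^\lambda=x^\lambda\prod_j\Big(\sum_\gamma\chi(\Quot(P_j,\gamma))\,x^\gamma\Big)^{\langle E_j,\lambda\rangle},
\]
where $\Quot(P_j,\gamma)$ is the variety of quotients of $P_j$ of class $\gamma$.
\end{enumerate}
These series have rational coefficients and are equivariant under $G'$, and in each window the automorphisms $\Theta(\cA,\cB)$ have uniformly bounded growth. Moreover, there are unique series $f_{i,\cA}$, whose exponents are classes of objects of $\St_i(\cA)$, such that
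\begin{enumerate}
\item[(W4)] $f_{i,\cA_0}=x^{M_i}$, and $f_{i,\cB}=\Theta(\cA,\cB)f_{i,\cA}$ whenever $\cA\leq\cB$ lie in a window.
\end{enumerate}
\end{theorem}

The right hand side of (W4) makes sense by Proposition~\ref{prop:support}. The proof of the theorem occupies the next three subsections.

\subsection{Hall algebras}

Consider the analog of $\widetilde\cD$ for some potential over a finite field $\bF_q$. Fix a linear form $\deg:\Lambda\rightarrow\bR$ and a number $r\geq1$. A bounded class of objects $\cT$ will be called \emph{admissible} if
\begin{enumerate}
\item[(a)] $1\leq\deg E\leq r$ for $E\in\cT$.
\item[(b)] $\cT$ is closed under nonzero direct summands and under extensions of degree at most $r$.
\item[(c)] For $E,E'\in\cT$, one has $\Hom^{<0}(E,E')=0$ and $\langle E,E'\rangle=e(E',E)-e(E,E')$, where $e=\dim\Ext^1-\dim\Hom$.
\end{enumerate}
A \emph{torsion pair} in $\cT$ is a pair $(\cT_1,\cT_2)$ of admissible subclasses with $\Hom(\cT_1,\cT_2)=0$ such that every $E\in\cT$ fits into a triangle $E_1\rightarrow E\rightarrow E_2$ with $E_k\in\cT_k\cup\{0\}$.

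Let $\ell>r$ be a prime dividing $q-1$. The extension closure of $\cT$ is an exact category \cite[Section~2]{Jorgensen}, so it has an associative Hall algebra \cite{Hubery}. Let $H$ be its quotient by the objects of degree greater than $r$. This is the free $\bZ_{(\ell)}$-module on $1=[0]$ and the isomorphism classes in $\cT$, with product
\[
[E][E']=\frac{1}{|\Hom(E',E)|}\sum_{\xi\in\Ext^1(E',E)}[E_\xi],
\]
where $E_\xi$ is the middle term of $\xi$. In the basis $[E]/|\Aut E|$ of $H\otimes\bQ$, the structure constants count subobjects. Let $\mathfrak h\subset H\otimes\bQ$ be the $\bZ_{(\ell)}$-span of the elements $[E]/(q-1)$ for $E\in\cT$, and put
\[
\delta_\cT=1+\sum_{E\in\cT}\frac{[E]}{|\Aut E|},\qquad\mathfrak g=\bigoplus_{1\leq\deg\lambda\leq r}\bF_\ell\,x^\lambda.
\]
With the truncated Poisson bracket, $\mathfrak g$ is nilpotent of class less than $\ell$, so the Baker-Campbell-Hausdorff formula defines a group $\exp\mathfrak g$. Part (2) of the next lemma is a form of Joyce's theorem on the absence of poles \cite{Joyce}.

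\begin{lemma}
\label{lem:hall}
Take notation as above.
\begin{enumerate}
\item $\mathfrak h$ is a Lie algebra, and $[E]/(q-1)\mapsto x^E$ is a homomorphism $\mathfrak h\rightarrow\mathfrak g$.
\item $\log\delta_\cT\in\mathfrak h$. We denote its image in $\mathfrak g$ by $h_\cT$.
\item If $(\cT_1,\cT_2)$ is a torsion pair in $\cT$, then $\exp h_\cT=\exp h_{\cT_1}\exp h_{\cT_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescaling $\xi$ does not change $E_\xi$, so $H$ is commutative modulo $q-1$. If $\deg(E\oplus E')\leq r$, the coefficients of $[E][E']-[E'][E]$ add up to $q^{e(E',E)}-q^{e(E,E')}$. After division by $q-1$, this is congruent to $\langle E,E'\rangle$ modulo $\ell$.

(2) The coefficient of $[E]$ in $\log\delta_\cT$ is $\epsilon(E)/|\Aut E|$, where $\epsilon(E)$ counts the flags of admissible subobjects $0=E_0\subsetneq\dots\subsetneq E_k=E$ with weight $(-1)^{k-1}/k$. Note that $k\leq r$. Write $E$ as a sum of $s$ indecomposable objects. Up to a power of $q$, the number $|\Aut E|$ is a product of $s$ factors $q^j-1$, where $j$ is at most the number of indecomposable summands of $E$ over $\overline{\bF}_q$. We will only use classes for which (a) and (b) also hold over $\overline{\bF}_q$, and we include this in the definition of admissibility. Then $j\leq r<\ell$, so $|\Aut E|$ is $(q-1)^s$ times a unit of $\bZ_{(\ell)}$. We must therefore show that $(q-1)^{s-1}$ divides $\epsilon(E)$.

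The decomposition gives a subalgebra $A=\bF_q^s\subset\End E$. The elements of $A$ preserving a given flag form the subalgebra $A_\pi$ associated to some partition $\pi$ of $\{1,\dots,s\}$. Let $\epsilon_\pi$ be the weighted number of flags with partition $\pi$. Suppose $\pi$ has $b\geq2$ blocks, giving $E=E^1\oplus\dots\oplus E^b$. A flag preserved by $A_\pi$ consists of flags in the $E^j$, of lengths $k_j\geq1$, together with a choice at each step of a nonempty set of these flags to advance. For fixed flags in the $E^j$, the total weight of these choices is the coefficient of $z_1^{k_1}\cdots z_b^{k_b}$ in
\[
\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\Big(\prod_j(1+z_j)-1\Big)^k=\sum_j\log(1+z_j),
\]
which is zero. Thus the sum of $\epsilon_{\pi'}$ over all refinements $\pi'$ of $\pi$ vanishes. By induction from the finest partition, $\epsilon_\pi=0$. Only the partition with one block remains, and the corresponding flags form orbits of size $(q-1)^{s-1}$ under $A^\times$.

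(3) Each object of $\cT$ has exactly one subobject in $\cT_1\cup\{0\}$ with quotient in $\cT_2\cup\{0\}$. Hence $\delta_\cT=\delta_{\cT_1}\delta_{\cT_2}$, and we apply (1) and (2).
\end{proof}

\subsection{Existence}

Regard the coefficients of the series $h(\cA,\cB)$ and $f_{i,\cA}$, at the permitted exponents, as unknowns. Conditions (W2)--(W4) are then polynomial equations with rational coefficients, each involving finitely many unknowns. We will show that any finite set of these equations has a solution in $\bF_\ell$ for all large primes $\ell$. This implies that the equations generate a proper ideal over $\bQ$, so that they have a common solution in some field of characteristic zero.

A finite set of equations involves finitely many hearts and windows. For each window $w$, choose a linear form $\deg$ on $\Gamma$ which is at least $1$ on the nonzero lattice points of $C_w$, and choose $r_0$ larger than the degrees of all the exponents in $\Gamma$ that occur. Extend it by $\deg M_i=c$ and put $r=r_0+c$. By Proposition~\ref{prop:support} and Lemma~\ref{lem:framed}(2), if $c$ is large then all the semistable framed objects under consideration have degree greater than $\max(1,r/2)$. In particular, extensions between two of them are discarded. Consider the nonzero objects of degree at most $r$ in the classes
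\[
\cD(\cA,\cB),\qquad\St_i(\cA),\qquad\cD(\cA,\cB)\cup\{\text{$(\cA,\cB)$-semistable objects of type $i$}\}.
\]
By Section~3 and the Calabi-Yau property, they form bounded constructible classes satisfying (a)--(c). The class $\cD(\cA,\cC)$ has the torsion pair $(\cD(\cB,\cC),\cD(\cA,\cB))$. By Lemma~\ref{lem:framed}(2), the third class has the two torsion pairs
\begin{equation}
\label{eqn:pairs}
(\cD(\cA,\cB),\St_i(\cA)),\qquad(\St_i(\cB),\cD(\cA,\cB)).
\end{equation}

We spread out these classes and statements as in Section~\ref{sec:families}, discarding the terms of $W$ that play no role. Given a large prime $\ell$, choose a closed point of residue characteristic different from $\ell$, and a finite extension $\bF_q$ of its residue field with $q\equiv1$ modulo $\ell$. We assign an object over $\bF_q$ to one of our classes if its base change to $\overline{\bF}_q$ belongs to it. This gives admissible classes. The torsion pairs descend to $\bF_q$. Indeed, a triangle $E_1\rightarrow E\rightarrow E_2$ over a finite extension is unique up to unique isomorphism, so it carries a Galois descent datum, and such data are effective because the category is idempotent complete.

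We now take $h(\cA,\cB)$ and $f_{i,\cA}$ to be the elements $h_\cT$ for $\cT=\cD(\cA,\cB)$ and $\cT=\St_i(\cA)$. The coefficient of $x^\lambda$ is computed from flags in objects of class $\lambda$, so it does not depend on the window or on the truncation. By Lemma~\ref{lem:hall}(3), these elements satisfy (W2). The torsion pairs \eqref{eqn:pairs} give
\[
\exp h(\cA,\cB)\exp f_{i,\cA}=\exp f_{i,\cB}\exp h(\cA,\cB),
\]
which is the second part of (W4). The first part holds because $\St_i(\cA_0)=\{M_i\}$.

In the situation of (W3), the functor $\Hom(\bigoplus P_j,-)$ identifies $\cD(\cA,\cB)$ with the modules over a finite-dimensional algebra. We spread out this identification in degrees at most $r$, and it descends to $\bF_q$ as before. We also spread out the varieties $\Quot(P_j,\gamma)$, keeping their Euler characteristics constant. After replacing $q$ by a power, Frobenius acts trivially on their cohomology with coefficients in $\bF_\ell$. By the trace formula, their numbers of points are then congruent modulo $\ell$ to their Euler characteristics.

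Choose $\lambda_j\in\Gamma^\vee$ with $\langle E_k,\lambda_j\rangle=\delta_{jk}$, so that $\langle E,\lambda_j\rangle=\dim\Hom(P_j,E)$. Factoring a map $P_j\rightarrow E$ through its image gives the identity
\[
\sum_Eq^{\langle E,\lambda_j\rangle}\frac{[E]}{|\Aut E|}=\mathbf{F}_j\,\delta_\cT,
\]
where $\mathbf{F}_j$ is the sum of $[E]$ over all quotients $E$ of $P_j$. Adjoin to $H$ an element $\omega$ satisfying $[E]\omega=q^{\langle E,\lambda_j\rangle}\omega[E]$. The identity becomes $\delta_\cT\,\omega\,\delta_\cT^{-1}=\omega\mathbf{F}_j$. By the computation in Lemma~\ref{lem:hall}(1), the map $\omega[E]\mapsto x^{\lambda_j+E}$ intertwines the adjoint action of $\mathfrak h$ on $\omega H$ with the Poisson bracket. This proves (W3) for $\lambda=\lambda_j$. It is trivial for $\lambda$ orthogonal to all the $E_j$, and these two kinds of vectors generate $\Lambda$.

\subsection{Uniqueness and convergence}

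For series $u$ and $v$ with exponents in $C$, we have
\[
\Theta_v\Theta_u=\Theta_{v+u\circ v},\qquad u\circ v=\sum_\gamma u_\gamma\,x^\gamma\exp v(\gamma).
\]

\begin{lemma}
\label{lem:factor}
Suppose $\Theta_u=\Theta_+\Theta_-$, where the exponents of $\Theta_+$ and $\Theta_-$ lie in disjoint subsemigroups $\Gamma_+$ and $\Gamma_-$ of $(C\cap\Gamma)\setminus\{0\}$. Then $\Theta_\pm$ are determined by $u$ and $\Gamma_\pm$, and they have rational coefficients if $u$ does. If $\Theta_u$ has growth at most $c$, then the growth of $\Theta_\pm$ is bounded in terms of $c$ and $C$ alone. Products and inverses of automorphisms of growth at most $c$ satisfy a similar bound.
\end{lemma}

\begin{proof}
Write $\Theta_+^{-1}=\Theta_v$. The series $v$ has exponents in $\Gamma_+$, and $v+u\circ v$ has exponents in $\Gamma_-$. If $p_+$ denotes the projection onto the terms with exponents in $\Gamma_+$, it follows that
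\begin{equation}
\label{eqn:factor}
v=-p_+(u\circ v).
\end{equation}
This determines $v$ recursively, over any field of characteristic zero. Now choose a linear form $\theta$, positive on $C\setminus\{0\}$ and so large that
\[
\sum_{0\neq\gamma\in C\cap\Gamma}(1+\|\gamma\|)\,e^{(c+1)\|\gamma\|-\theta(\gamma)}\leq\tfrac12.
\]
The norm $|v|=\sum\|v_\gamma\|e^{-\theta(\gamma)}$ is submultiplicative on scalar series and is not increased by $p_+$. On the unit ball, the map $v\mapsto u\circ v$ is bounded by $1/2$ and has Lipschitz constant at most $1/2$. Hence the solution of \eqref{eqn:factor} satisfies $|v|\leq1$ and $|v+u\circ v|\leq1$. This bounds the growth of $\Theta_+^{-1}$ and $\Theta_-$. The same estimate for $u\circ v$ bounds the growth of products. The case $\Gamma_-=\emptyset$ bounds the growth of inverses, and hence that of $\Theta_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wallcrossing}]
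Take any solution of (W1)--(W3) in characteristic zero. For a window $w=(\sigma,a,b)$, put $\Theta_w=\Theta(\cA_\sigma(a),\cA_\sigma(b))$. Each heart $\cA$ in $w$ gives a factorization
\[
\Theta_w=\Theta(\cA,\cA_\sigma(b))\,\Theta(\cA_\sigma(a),\cA).
\]
Lemma~\ref{lem:factor} applies to it, because a nonzero object of $\cA$ never has the same class as an object of $\cA[-1]$. Moreover,
\begin{equation}
\label{eqn:extend}
\Theta(\cA,\cB)=\Theta(\cA_\sigma(a),\cB)\,\Theta(\cA_\sigma(a),\cA)^{-1}.
\end{equation}
Thus if $\Theta_w$ is independent of the solution, rational, and of finite growth, then the same is true of all the $\Theta(\cA,\cB)$ in $w$, with a uniform bound on the growth.

Call $\sigma$ good if $\Theta_w$ has these three properties for all windows $w=(\sigma,a,b)$. For $\sigma_0$, each $\Theta_w$ is either the identity or $\Theta(\cA_0[k],\cA_0[k+1])$, so $\sigma_0$ is good by (W3). Suppose $\sigma$ is good and $d(\sigma,\tau)<1/8$. If $b-a\leq1/2$, the hearts $\cA_\tau(a)$ and $\cA_\tau(b)$ lie in $(\sigma,a-\frac18,b+\frac18)$. The automorphism of a longer window is a product of two such. Hence $\tau$ is good, and so every point of $\Stab$ is good.

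This proves the statements about $h$, since equivariance follows from uniqueness. The series $f_{i,\cA}$ are determined by (W4), because any heart is joined to $\cA_0$ by a chain of windows.
\end{proof}

From now on, we use \eqref{eqn:extend} to define $\Theta(\cA,\cB)$ for any two hearts in a window. By (W2), the result is unchanged if the window is replaced by a smaller one containing both hearts. If the hearts are comparable, it does not depend on the window at all.

\subsection{Rational functions on the cluster variety}
\label{sec:functions}

Let $\cO(C)$ be the span of the series $x^m\sum_{\gamma\in\Gamma}c_\gamma x^\gamma$, with $m\in\Gamma^\vee$, whose coefficients grow at most exponentially and whose exponents $\gamma$ form a set asymptotic to $C$. For such a set of exponents, the growth condition says that $\sum|c_\gamma|e^{-\theta(\gamma)}<\infty$ for all large multiples $\theta$ of a form positive on $C\setminus\{0\}$. It follows that $\cO(C)$ is a Poisson algebra without zero divisors, graded by $\Gamma^\vee$, and that it is preserved by the automorphisms $\Theta_u$ of finite growth with exponents in $C$.

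Let $\cR$ be the graded Poisson algebra of families $g=(g_\cA)$ indexed by all hearts, such that
\[
g_\cA\in\cO(C_w)\quad\text{and}\quad g_\cB=\Theta(\cA,\cB)\,g_\cA
\]
whenever $\cA$ and $\cB$ lie in a window $w$. The group $G'$ acts on $\cR$. A family is determined by any one of its components, so each map $g\mapsto g_\cA$ extends to an embedding of the fraction field of $\cR$. Let $\cK$ be the subfield of ratios of homogeneous elements of equal degree.

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
We will identify $\cK$ with the function field of $\Xcl$. The expansion at $\sigma$ is then the component at $\cA_\sigma(0)$, and $C_\sigma$ is the cone of the window $(\sigma,0,0)$.

The family $(f_{i,\cA})$ belongs to $\cR$. The condition on exponents is Proposition~\ref{prop:support}, and the growth condition holds at $\cA_0$ and passes along chains of windows. The constant family $x^\lambda$ belongs to $\cR$ if $\lambda$ is orthogonal to $\Gamma$. These vectors $\lambda$, together with the $M_i$, generate $\Lambda$. On the other hand, a reachable heart lies in a window with zero cone, so the components at a reachable heart are Laurent polynomials. It follows that $g\mapsto g_{\cA_0}$ identifies the fraction field of $\cR$ with that of $\bC[\Lambda]$.

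If $\cA'$ is the tilt of a reachable heart $\cA$ at $S$, then (W3) gives
\[
\Theta(\cA',\cA)\,x^\lambda=x^\lambda(1+x^S)^{\langle\lambda,S\rangle}.
\]
Hence the same identification holds at every reachable heart $\cA$. Let $Y_\cA^\lambda$ be the element whose component at $\cA$ is $x^\lambda$. For each $\cA$, the elements $Y_\cA^\gamma$ with $\gamma\in\Gamma$ generate $\cK$, and the generators for neighboring hearts are related by \eqref{eqn:mutation}. This proves the theorem, as well as the independence of paths used in Section~\ref{sec:cluster}. Note that $\Phi(Y_\cA^\gamma)=Y_{\Phi\cA}^{\Phi\gamma}$ for $\Phi\in G$.
\end{proof}

We evaluate series at a point $y\in V$ by setting $x^\gamma=e^{y(\gamma)}$. If $\Theta(\cB,\cA)=\Theta_u$, we write
\[
\bS_{\cA,\cB}(y)=y+\sum_\gamma e^{y(\gamma)}\,u_\gamma|_\Gamma.
\]
The automorphism $\bS_\sigma(a,b)$ of the introduction is the map of $\bT$ induced by $\bS_{\cA_\sigma(a),\cA_\sigma(b)}$. Given a norm on $\Gamma\otimes\bR$, consider the convex open sets
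\[
V_w(R)=\{y\in V:\Re y(\gamma)<-R\|\gamma\|\text{ for all }\gamma\in C_w\setminus\{0\}\}.
\]

\begin{proposition}
\label{prop:analytic}
For each window $w$, there are constants $R_w,c>0$ such that the following hold on $V_w(R_w)$ for all hearts $\cA,\cB,\cC$ in $w$.
\begin{enumerate}
\item The series $\bS_{\cA,\cB}$ converges absolutely and defines a Poisson local biholomorphism, and $\bS_{\cB,\cC}\circ\bS_{\cA,\cB}=\bS_{\cA,\cC}$. For $R\geq R_w$, the map $\bS_{\cA,\cB}-\mathrm{id}$ and its derivative are bounded by $e^{-cR}$ on $V_w(R)$.
\item For every $g\in\cK$, the component $g_\cA$ defines a meromorphic function, and $g_\cA=g_\cB\circ\bS_{\cA,\cB}$.
\item For every reachable heart $\cA'$, the functions $(Y_{\cA'}^\gamma)_\cA$ define a meromorphic Poisson map to $\bT_{\cA'}$. It is a local biholomorphism wherever these functions are holomorphic and nonzero.
\end{enumerate}
\end{proposition}

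\begin{proof}
Part (1) follows from the uniform bound on the growth. For a given $g$, part (2) holds on $V_w(R)$ for large $R$ by absolute convergence. Since $\cK$ is a finitely generated field, for a given $\cA$ there is a single $R$ such that all the $g_\cA$ extend meromorphically to $V_w(R)$. The formula $g_\cB=g_\cA\circ\bS_{\cB,\cA}$ and part (1) then give a bound which works for all hearts in $w$.

For (3), write $(Y_{\cA'}^\lambda)_\cA=x^\lambda K^\lambda$ for $\lambda\in\Lambda$, where $K^\lambda$ is a meromorphic function on $V_w(R)$ for large $R$. The identity $\{Y_{\cA'}^\lambda,Y_{\cA'}^\nu\}=\langle\lambda,\nu\rangle Y_{\cA'}^{\lambda+\nu}$ says that the locally defined map $y\mapsto y+\log K(y|_\Gamma)$ of $\Hom(\Lambda,\bC)$ is symplectic. Its Jacobian determinant is therefore $1$. The Jacobian matrix is block triangular with one block equal to the identity, so the induced map of $V$ also has Jacobian determinant $1$. This identity persists on $V_w(R_w)$ by analytic continuation.
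\end{proof}

\section{Solving the Riemann-Hilbert problem}

In this section, we solve the Riemann-Hilbert problem of \cite{GMN1} for stability conditions of large mass, and we deduce Theorem~\ref{thm:RH} by rescaling.

\subsection{The problem at large mass}

We use the coordinate $z$ on the universal cover of the punctured $\zeta$-plane, where $\zeta=e^{i\pi z}$. For $\sigma\in\Stab$, put
\[
y^{\mathrm{sf}}(z)=-e^{-i\pi z}Z_\sigma-e^{i\pi z}\overline{Z}_\sigma\in V.
\]
If $E$ is semistable of phase $\phi$, then
\begin{equation}
\label{eqn:semiflat}
\Re y^{\mathrm{sf}}(z)(E)=-2\,|Z_\sigma(E)|\cos(\pi(\Re z-\phi))\cosh(\pi\Im z).
\end{equation}

\begin{definition}
\label{def:GMN}
A \emph{GMN solution} for $\sigma$ is a family of holomorphic maps $y_\phi:\{|\Re z-\phi|<\frac18\}\rightarrow V$, indexed by $\phi\in\bR$, such that
\begin{enumerate}
\item $\|y_\phi(z)-y^{\mathrm{sf}}(z)\|_\sigma\leq\frac1{10}$.
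\item $y_b(z)=\bS_{\cA_\sigma(a),\cA_\sigma(b)}(y_a(z))$ on overlaps, the series being absolutely convergent.
\item $y_{\phi+1}(z+1)=-y_\phi(z)$.
\end{enumerate}
\end{definition}

We will reduce this to a problem with finitely many jumps. Fix $\phi_0\in\bR$, and for $j\in\bZ$ put
\[
\phi_j=\phi_0+\tfrac{j}{10},\qquad\Pi_j=\{z\in\bC:|\Re z-\phi_j|<\tfrac1{10}\}.
\]
A family of maps $u_j:\Pi_j\rightarrow V$ is \emph{odd} if $u_{j+10}(z+1)=-u_j(z)$.

\begin{lemma}
\label{lem:cauchy}
Let $(g_j)$ be an odd holomorphic family with $\|g_j(z)\|\leq\varepsilon\,e^{-\cosh(\pi\Im z)}$. There is a unique bounded odd holomorphic family $(u_j)$ with $u_{j+1}-u_j=g_j$ on $\Pi_j\cap\Pi_{j+1}$. It is bounded by an absolute constant times $\varepsilon$.
\end{lemma}

\begin{proof}
The difference of two solutions is a bounded entire function which changes sign under $z\mapsto z+1$, and hence is zero. For existence, let $L_j$ be the line $\Re z=\phi_j+\frac1{20}$, oriented upwards, and put
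\begin{equation}
\label{eqn:cauchy}
u(z)=\frac1{2i}\sum_{j=0}^9\int_{L_j}\frac{g_j(z')\,dz'}{\sin\pi(z-z')}=\frac1{\pi i}\sum_{j=0}^9\int_{L_j}\frac{\zeta\,g_j\,d\zeta'}{\zeta^2-\zeta'^2}.
\end{equation}
This function changes sign under $z\mapsto z+1$ and jumps by $g_j$ across $L_j$. Its restriction to the strip between $L_{j-1}$ and $L_j$ continues to a function $u_j$ on $\Pi_j$, equal to $u+g_{j-1}$ on the left of this strip and to $u-g_j$ on the right. To estimate it at $z$, move the nearest contour to a distance at least $1/40$ from $z$.
\end{proof}

Now fix $\sigma_1\in\Stab$ and use the norms $\|-\|=\|-\|_{\sigma_1}$. Put
\[
\cB_j=\cA_{\sigma_1}(\phi_j),\qquad w_j=(\sigma_1,\phi_j-\tfrac14,\phi_j+\tfrac14).
\]
Let $U$ be an open neighborhood of $\sigma_1$ on which $d(\tau,\sigma_1)<\frac1{40}$ and $\|Z_\tau-Z_{\sigma_1}\|<\frac1{20}$. If $\tau\in U$, $z\in\Pi_j$, and $|\Re z-\phi|<\frac18$, then $\cA_\tau(\phi)$ lies in $w_j$. The windows $w_j$ and $w_{j+1}$ are contained in a common window, so they give the same maps $\bS_{\cA,\cB}$ for hearts lying in both.

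\begin{proposition}
\label{prop:GMN}
There is a constant $R_0$ such that every $\sigma=R\tau$ with $\tau\in U$ and $R>R_0$ has a unique GMN solution. For $z\in\Pi_j$, the point
\begin{equation}
\label{eqn:chart}
y^j(z)=\bS_{\cA_\sigma(\phi),\cB_j}(y_\phi(z))
\end{equation}
is independent of $\phi$, and $u_j=y^j-y^{\mathrm{sf}}$ is a smooth function of $(\sigma,\zeta)$. This function and all of its derivatives extend continuously to $\zeta=0$. Their values there are independent of $j$, and the value of $u_j$ is zero.
\end{proposition}

\begin{proof}
By equivariance under the shift, the constants of Proposition~\ref{prop:analytic} for the windows $w_j$ can be chosen independently of $j$. We temporarily replace $(Z_\sigma,\overline Z_\sigma)$ in the definition of $y^{\mathrm{sf}}$ by independent parameters $(Z,Z')$ within distance $R/20$ of $RZ_{\sigma_1}$ and $R\overline Z_{\sigma_1}$. If $z\in\Pi_j$, the phases in $w_j$ differ from $\Re z$ by less than $0.35$, and $2\cos(0.35\pi)>0.9$. By \eqref{eqn:semiflat}, we therefore have $\Re y^{\mathrm{sf}}(z)(\gamma)\leq-0.8R\cosh(\pi\Im z)\|\gamma\|$ for $\gamma\in C_{w_j}$. Hence
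\begin{equation}
\label{eqn:domain}
s\,y^{\mathrm{sf}}(z)+u\in V_{w_j}\left(\tfrac12sR\cosh(\pi\Im z)\right)\qquad\text{for $z\in\Pi_j$, $\|u\|\leq R/5$, $s\geq1$.}
\end{equation}

Consider the complete metric space of odd holomorphic families $(u_j)$ bounded by $R/5$. Given such a family, put
\[
g_j=(\bS_{\cB_j,\cB_{j+1}}-\mathrm{id})(y^{\mathrm{sf}}+u_j).
\]
This family is odd by equivariance under the shift. By \eqref{eqn:domain} and Proposition~\ref{prop:analytic}(1), both $g_j(z)$ and its Lipschitz constant as a function of $u_j(z)$ are bounded by $\exp(-\frac12cR\cosh(\pi\Im z))$. For large $R$, the map sending $(u_j)$ to the family produced from $(g_j)$ by Lemma~\ref{lem:cauchy} is therefore a contraction of our space. Its fixed point is exponentially small in $R$, and it is the only family in the space for which $y^j=y^{\mathrm{sf}}+u_j$ satisfies
\begin{equation}
\label{eqn:jumps}
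y^{j+1}=\bS_{\cB_j,\cB_{j+1}}(y^j).
\end{equation}

Return to $(Z,Z')=(Z_\sigma,\overline Z_\sigma)$. By \eqref{eqn:jumps} and Proposition~\ref{prop:analytic}(1), the functions $y_\phi=\bS_{\cB_j,\cA_\sigma(\phi)}(y^j)$ are independent of $j$ and form a GMN solution. Conversely, any GMN solution satisfies $\|y_\phi-y^{\mathrm{sf}}\|\leq e^{1/40}R/10$. Formula \eqref{eqn:chart} with $\phi=\phi_j$ then defines a solution of \eqref{eqn:jumps} in our space. This proves uniqueness.

The fixed point is a uniform limit of iterates, so it is holomorphic in $(Z,Z')$. By Cauchy's estimates, $g_j$ and all of its derivatives in these parameters vanish to infinite order as $\zeta\rightarrow0$, and the same holds for derivatives in $\zeta$ after slightly enlarging the strips, which the strict inequality above permits. Once the contours in \eqref{eqn:cauchy} have been moved away from $z$, the numbers $|\zeta\pm\zeta'|$ are bounded below by a constant times $|\zeta'|$. We can therefore differentiate under the integral sign any number of times and let $\zeta\rightarrow0$. This gives the remaining assertions.
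\end{proof}

We call the open set $\{R\tau:\tau\in U,\ R>R_0\}$, together with the above data, a \emph{patch}. The groups $G'$ and $\bR\subset\bC$ carry patches to patches, and by uniqueness the GMN solution is equivariant under both.

For $\sigma$ in a patch and $g\in\cK$, Proposition~\ref{prop:analytic}(2) provides a meromorphic germ $g_{\cA_\sigma(\phi)}$ at the point $y_\phi(z)$. This germ does not depend on the patch. Indeed, by \eqref{eqn:domain} it is obtained by continuation along the ray $y_\phi(z)+\bR_{\geq0}\,y^{\mathrm{sf}}(z)$, and far out on this ray it is given by a ratio of convergent series which does not involve the patch.

\subsection{Rescaling the solution}

Apply Lemma~\ref{lem:scale} to the union of all patches, and fix the resulting scale function $\rho$. For any $\sigma\in\Stab$, let $(y_\phi)$ be the GMN solution for $\rho(\sigma)\sigma$, and let $z_\sigma$ be the purely imaginary number with $e^{i\pi z_\sigma}=\rho(\sigma)$. Define
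\[
\widehat y_{\sigma,\phi}(z)=y_\phi(z+z_\sigma).
\]
These functions are $G'$-equivariant, and the homogeneity of $\rho$ gives
\begin{equation}
\label{eqn:covariance}
\widehat y_{z'\cdot\sigma,\phi}(z)=\widehat y_{\sigma,\phi+\Re z'}(z+z').
\end{equation}
Writing $t=e^{i\pi z}$, we obtain from Proposition~\ref{prop:GMN} that
\begin{equation}
\label{eqn:asymptotic}
\widehat y_{\sigma,\phi}(z)=-Z_\sigma/t+o(1)\quad\text{as $t\rightarrow0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
Fix $\sigma$, $\phi$, and a small $\delta>0$. If $|\Re z-\phi|\leq\frac12-\delta$, choose $\psi$ from a fixed finite set so that $|\Re z-\psi|<\delta/4$. Let $w$ be the window of $\sigma$ with endpoints $\phi$ and $\psi$. Its phases are within $\frac12-\delta$ of $\Re z$. By \eqref{eqn:asymptotic}, the point $\widehat y_{\sigma,\psi}(z)$ lies in $V_w(c'/|t|)$ for small $t$, where $c'>0$ is a constant. We can therefore define
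\[
\cX_{\sigma,\phi}(t)=\exp\bS_{\cA_\sigma(\psi),\cA_\sigma(\phi)}(\widehat y_{\sigma,\psi}(z)).
\]
The same estimate applies to any window of $\sigma$ whose phases are within $\frac12-\delta$ of $\Re z$. Hence Proposition~\ref{prop:analytic}(1) shows that this definition is independent of $\psi$ and satisfies (RH1). Together with \eqref{eqn:asymptotic}, it also gives (RH2). By Definition~\ref{def:GMN}(3), the function depends only on $\phi$ modulo $2$.

Suppose that $\cP_\sigma(\phi)=0$ and that $\cA=\cA_\sigma(\phi)$ is reachable. The simple objects of $\cA$ then have phases in $(\phi,\phi+1)$, so $\cA_\sigma(\phi')=\cA$ for all $\phi'$ near $\phi$. Thus $\cX_{\sigma,\phi}=\cX_{\sigma,\phi'}$, and (RH2) holds in a sector strictly larger than $\mathbb{H}_\phi$.

For any $z\in\bC$, consider the germ of $(Y_\cA^\gamma)_{\cA_\sigma(\psi)}$ at $\widehat y_{\sigma,\psi}(z)$, where $\psi$ is close to $\Re z$. By Proposition~\ref{prop:analytic}(2), the germs for different $\psi$ correspond under local biholomorphisms. For small $t$ in the above sector, the germ is the pullback of $x^\gamma$ by $\bS_{\cA_\sigma(\psi),\cA}$. It is then holomorphic and nonzero, with value $x^\gamma(\cX_{\sigma,\phi}(t))$. The set of $z$ at which the germ has a zero or a pole is locally the preimage of a hypersurface under a holomorphic map. As it is not all of $\bC$, it is discrete. The values of the germs therefore define a meromorphic function of $z\in\bC$, which is the required continuation.
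\end{proof}

\begin{remark}
\label{rem:conformal}
The leading term of $\widehat y_{\sigma,\phi}$ is $-Z_\sigma/t-\rho(\sigma)^2t\overline Z_\sigma$, so our solutions are not of polynomial growth at infinity. One would like to let $\rho\rightarrow0$, but for wild quivers there is an obstruction of a kind familiar from the thermodynamic Bethe ansatz \cite{CFLNZ}. Take the Kronecker quiver with $m\geq3$ arrows, in the chamber where only the simple objects are stable, with perpendicular central charges of length $R$. When the contours are placed on the active rays, the integral equation reads
\[
\epsilon_k(s)=-2R\cosh\pi s+\frac m2\int_\bR\frac{\log(1+e^{\epsilon_{3-k}(s')})}{\cosh\pi(s-s')}\,ds',\qquad k=1,2.
\]
This has no real solution for small $R$. To see this, let $L=\sum_k\log(1+e^{\epsilon_k})$, so that $L\geq\epsilon_1+\epsilon_2$. Choose $g=e^{-as^2}$ with $a>0$ so small that the convolution of $g$ with $1/\cosh\pi s$ is at least $\frac56g$. Integrating against $g$ gives $\int gL\leq16R\int g\cosh\pi s$. As $R\rightarrow0$, this contradicts $\epsilon_k\geq-2R\cosh\pi s$. We do not know whether (RH3) can be achieved in general by some other solution.
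\end{remark}

\section{Relating the two spaces}

In this final section, we use the solutions of the Riemann-Hilbert problem as coordinates on $\Stab$ and prove Theorems~\ref{thm:map} and~\ref{thm:twistor}.

\subsection{A new complex structure}

Define the \emph{local lift} at $\sigma\in\Stab$ to be the germ of the map
\[
\eta_\sigma(\tau)=\bS_{\cA_\tau(0),\cA_\sigma(0)}(\widehat y_{\tau,0}(0))\in V,
\]
where $\tau$ is near $\sigma$ and $\bS$ is computed in a small window $(\sigma,-\varepsilon,\varepsilon)$. To describe it more concretely, suppose $\rho(\tau)\tau$ lies in a patch and $z\in\Pi_j$. With $t=e^{i\pi z}$, put
\begin{equation}
\label{eqn:eta}
\eta^j(\tau,z)=y^j(z+z_\tau)=-Z_\tau/t-\rho(\tau)^2t\overline Z_\tau+u_j(\rho(\tau)\tau,\rho(\tau)t).
\end{equation}
By \eqref{eqn:chart} and \eqref{eqn:covariance}, this equals $\bS_{\cA_{z\cdot\tau}(0),\cB_j}(\widehat y_{z\cdot\tau,0}(0))$. It is therefore a function of $z\cdot\tau$, and near any value $\sigma$ of $z\cdot\tau$ we have
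\begin{equation}
\label{eqn:transition}
\eta_\sigma=\bS_{\cB_j,\cA_\sigma(0)}\circ\eta^j.
\end{equation}
Thus local lifts are well defined and smooth, and the local lifts at nearby points differ by Poisson local biholomorphisms of $V$.

By \eqref{eqn:eta} and Proposition~\ref{prop:GMN}, the function
\begin{equation}
\label{eqn:v}
v^j(\tau,t)=-t\,\eta^j(\tau,z)=Z_\tau+\rho(\tau)^2t^2\overline Z_\tau-t\,u_j(\rho(\tau)\tau,\rho(\tau)t)
\end{equation}
and all of its derivatives extend continuously to $t=0$, with values independent of $j$. Its differential at $t=0$ is $dZ_\tau$. Twenty consecutive values of $j$ cover all directions of $t$, and $2\in\bC$ acts as $[2]\in G'$. It follows that the local lift at $z\cdot\tau$ is a local diffeomorphism for $\Im z\gg0$, uniformly in $\Re z$ and locally uniformly in $\tau$.

Let $\Omega$ be the interior of the set of $\sigma$ such that the local lift at $z\cdot\sigma$ is a local diffeomorphism whenever $\Im z\geq0$. We have just seen that $\Omega$ meets every $\bC$-orbit, so Lemma~\ref{lem:scale} gives a scale function $\kappa$ with $\kappa(\sigma)\sigma\in\Omega$. The set
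\[
\Stab_+=\{\sigma\in\Stab:\kappa(\sigma)<1\}
\]
is contained in $\Omega$. From now on, we give $\Stab_+$ the complex structure and the Poisson structure for which the local lifts are charts. Both are invariant under $G'$.

Choose an increasing diffeomorphism $b:(0,\infty)\rightarrow(0,1)$ which is the identity on $(0,\frac12]$. Since $\kappa(R\sigma)=\kappa(\sigma)/R$, the formula
\[
\beta(\sigma)=\frac{\kappa(\sigma)}{b(\kappa(\sigma))}\,\sigma
\]
defines a $G'$-equivariant diffeomorphism $\beta:\Stab\rightarrow\Stab_+$ which is the identity where $\kappa\leq\frac12$.

\subsection{The map to the cluster variety}

\begin{proposition}
\label{prop:Psi}
There is a $G$-invariant, nowhere dense analytic subset $N\subset\Stab_+$ and a $G$-equivariant Poisson local biholomorphism $\Psi:\Stab_+\setminus N\rightarrow\Xcl$.
\end{proposition}

\begin{proof}
Let $g\in\cK$. By \eqref{eqn:transition} and Proposition~\ref{prop:analytic}(2), we have $g_{\cA_\sigma(0)}\circ\eta_\sigma=g_{\cB_j}\circ\eta^j$. These germs therefore define a global meromorphic function on $\Stab_+$, and we obtain a $G$-equivariant embedding of $\cK$ in the field of meromorphic functions. For each reachable heart $\cA$, the functions $Y_\cA^\gamma$ give a meromorphic map $\Psi_\cA:\Stab_+\dashrightarrow\bT_\cA$. Let $N_\cA$ be the union of their divisors of zeros and poles as $\gamma$ runs over a basis. By Proposition~\ref{prop:analytic}(3), the map $\Psi_\cA$ is a Poisson local biholomorphism outside $N_\cA$. The intersection $N$ of all the $N_\cA$ is analytic, nowhere dense, and $G$-invariant.

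For two reachable hearts, we have $\Psi_{\cA'}=\mu\circ\Psi_\cA$, where $\mu:\bT_\cA\dashrightarrow\bT_{\cA'}$ is the gluing map. If $\sigma\notin N_\cA\cup N_{\cA'}$, it follows that $\mu$ extends to a local biholomorphism taking $\Psi_\cA(\sigma)$ to $\Psi_{\cA'}(\sigma)$. A rational function which is holomorphic at a point is regular there, so these two points are identified in $\Xcl$. Hence the maps $\Psi_\cA$ glue to a map $\Psi$. It is equivariant because $\Phi(Y_\cA^\gamma)=Y_{\Phi\cA}^{\Phi\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
The closed set $\beta^{-1}(N)\subset\Stab$ has real codimension at least two, and on its complement $\Psi\circ\beta$ is a $G$-equivariant local diffeomorphism. Spherical twists act trivially on $\Xcl$, so this map descends to the image $\Sigma^*(Q,W)$ of the complement in $\Sigma(Q,W)$. We call the resulting map $F$. Since $\Psi\circ\beta$ is locally injective, so is the quotient map over $\Sigma^*(Q,W)$, and $F$ is a local diffeomorphism.

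Let $\sigma$ lie in the interior of the cell of $\cA$, so that $\cA_\sigma(0)=\cA$ and $\cP_\sigma(0)=0$. For $\Im z\gg0$ we have $\beta(z\cdot\sigma)=z\cdot\sigma$. If also $|\Re z|\leq\frac12$, then \eqref{eqn:covariance} and the last paragraph of the proof of Theorem~\ref{thm:RH} show that $z\cdot\sigma\notin N_\cA$ and that
\[
F(z\cdot\sigma)=\cX_{\sigma,0}(e^{i\pi z})\in\bT_\cA.
\]
The remaining assertions now follow from Theorem~\ref{thm:RH}.
\end{proof}

\subsection{The twistor space}

\begin{proof}[Proof of Theorem~\ref{thm:twistor}]
As a smooth manifold, we take
\[
\cZ=\{(\sigma,t)\in\Stab\times\bC:|t|\,\kappa(\sigma)<1\}.
\]
The group $G$ acts on the first factor, and $z\in\bC$ acts by $(\sigma,t)\mapsto(z\cdot\sigma,e^{-i\pi z}t)$. The fiber over $t\neq0$ is a rescaling of $\Stab_+$, so it is equivariantly diffeomorphic to $\Stab$.

Pull back the part of $\cZ$ over $\bC^*$ along $t=e^{i\pi z}$. The map $(\sigma,z)\mapsto(z\cdot\sigma,z)$ identifies the result with $\Stab_+\times\bC$, and we give it the product complex structure. The deck transformation becomes $(\sigma,z)\mapsto([2]\sigma,z+2)$, which is holomorphic. We thus obtain a complex structure over $\bC^*$ for which $\cZ_1=\Stab_+$. The actions of $G$ and $\bC$ are holomorphic there, since the latter is a translation of the second factor of the product.

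For this structure, the pairs $(v^j,t)$ defined by \eqref{eqn:v} are holomorphic coordinates over sectors which cover a punctured neighborhood of $t=0$. All of their derivatives extend continuously to $t=0$, with values independent of $j$, and their differential there is the isomorphism $(dZ,dt)$. Hence the almost complex structure extends smoothly to $\cZ$, and along $t=0$ it agrees with the usual complex structure of $\Stab\times\bC$. Its Nijenhuis tensor vanishes by continuity, so it is integrable by the Newlander-Nirenberg theorem. The function $t$ and the two actions remain holomorphic by continuity. This proves (1), and (2) is Proposition~\ref{prop:Psi}.

Finally, give the fiber over $t\neq0$ the Poisson structure of $\Stab_+$ multiplied by $t^{-2}$. Then $\{v^j(\alpha),v^j(\gamma)\}=\langle\alpha,\gamma\rangle$ for $\alpha,\gamma\in\Gamma$. This family extends continuously, and hence holomorphically, to $t=0$, where it is the structure $\{Z(\alpha),Z(\gamma)\}=\langle\alpha,\gamma\rangle$ defined by the Euler form. Together with Proposition~\ref{prop:Psi}, this proves (3).
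\end{proof}

\end{document}
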